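\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}

\title{Free submonoids of hyperbolic monoids by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamann proved that an infinite cancellative finitely generated hyperbolic monoid contains an element of infinite order, does not contain $\N\times\N$, and, if it is non-elementary, contains a free submonoid of rank~$2$. We give a short proof from the definitions. All three statements follow from one counting argument, which shows that a cancellative submonoid either contains a free submonoid of rank~$2$ or has only $O(R)$ elements of length less than~$R$. We also show that right cancellativity suffices for the first two statements, but not for the third.
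\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions}
In a digraph, $d(p,q)\in\N\cup\{\infty\}$ is the length of a shortest directed path from $p$ to~$q$. Such a path is a \emph{geodesic}. A \emph{triangle} consists of three geodesics, from $x$ to~$y$, from $y$ to~$z$ and from $x$ to~$z$, where $x,y,z$ need not be distinct.

Fix an integer $\delta\ge0$. Following Gray and Kambites~\cite{GK}, a digraph is \emph{$\delta$-hyperbolic} if each side $P$ of each triangle lies in the union of the $\delta$-out-ball of the side meeting the start of~$P$ and the $\delta$-in-ball of the side meeting the end of~$P$. (The definition in~\cite{H} also covers cyclically oriented triangles, which we do not need.)

Call $p$ and $q$ \emph{near}, written $p\sim q$, if $d(p,q)\le\delta$ or $d(q,p)\le\delta$. Let $N(X)$ be the set of vertices near some vertex of~$X$. We use only the following consequence of $\delta$-hyperbolicity.
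\begin{equation}\tag{T}\label{T}
\text{Every vertex on a side of a triangle is near a vertex on one of the other two sides.}
\end{equation}

The Cayley digraph of a monoid $M$ with finite generating set $A$ has an edge $p\to pa$ for all $p\in M$ and $a\in A$. We write $|p|=d(1,p)$. The monoid is \emph{hyperbolic} if this digraph is $\delta$-hyperbolic for some $A$ and~$\delta$.

A \emph{ray} is a one-way infinite directed path with a first vertex, and an \emph{anti-ray} is one with a last vertex. They are \emph{geodesic} if all their finite subpaths are. Two geodesic rays or anti-rays are \emph{equivalent} if each has infinitely many vertices with bounded distance to the other. The equivalence classes are the \emph{boundary points}, and $M$ is \emph{non-elementary} if there are infinitely many of them~\cite{H}. We use only that two geodesic rays or anti-rays with infinitely many common vertices are equivalent.

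\subsection*{The known result}
We prove the main theorem of Hamann~\cite{H} in the following form.

\begin{theorem}\label{main}
Let $M$ be a right cancellative finitely generated hyperbolic monoid.
\begin{enumerate}
\item[(a)] If $M$ is infinite, then it contains an element of infinite order.
\item[(b)] $M$ does not contain $\N\times\N$ as a submonoid.
\item[(c)] If $M$ is cancellative and non-elementary, then it contains a free submonoid of rank~$2$ and has exponential growth.
\end{enumerate}
\end{theorem}

For groups these facts are classical~\cite{Gr,GH}. For monoids, the only previous proof I know is that of \cite[Theorems 4.1, 4.3, 4.4 and 5.2]{H}. It relies on the stability of directed quasi-geodesics~\cite{HQ} and on a visual pseudo-semimetric on the boundary~\cite{HB}. It then classifies the self-embeddings of hyperbolic digraphs, studies their fixed points and limit sets, and proves a fixed-point theorem.

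\subsection*{What is new}
Our proof uses none of these tools and quotes no result about hyperbolic groups or digraphs. In particular, we neither use nor reprove the fixed-point theory of~\cite{H}. All of Theorem~\ref{main} comes from the following alternative, which appears to be new for hyperbolic monoids.

\begin{theorem}\label{alt}
Let $M$ be a right cancellative monoid whose Cayley digraph with respect to a finite generating set $A$ is $\delta$-hyperbolic. There is an integer $C$, depending only on $\#A$ and~$\delta$, such that every infinite cancellative submonoid $S$ of~$M$ either contains a free submonoid of rank~$2$ or satisfies
\[
\#\{s\in S: |s|<R\}\le CR\qquad\text{for all integers }R\ge1.
\]
\end{theorem}

We also settle which cancellation laws are needed. The abstract and introduction of~\cite{H} state all parts of Theorem~\ref{main} for cancellative monoids. The body of~\cite{H} states (a) for cancellative monoids, and (b) and~(c) for right cancellative ones. We prove (a) and~(b) for right cancellative monoids. For~(c), the right cancellative version is false, as Section~\ref{example} shows, so the hypothesis in the introduction of~\cite{H} is the correct one.

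\subsection*{Borrowed ideas}
Inequality~\eqref{sides} below is a form of \cite[Lemma~3.1]{GK}, and Lemma~\ref{ore} is folklore. Counting the translates of a point on a long geodesic is a classical way to show that cyclic subgroups of hyperbolic groups are undistorted; see \cite{ABC} and \cite[Proposition~3.3]{H}. Ping-pong with elements $yg$, where $g$ is fixed and $y$ varies, is familiar from work on the growth of groups, such as~\cite{DS,Y}. The periodicity argument for~(a) goes back to Morse and Hedlund~\cite{MH}. We prove all that we use from these sources.

\section{The counting argument}\label{count}

Let $D$ be a digraph that satisfies~\eqref{T}, has all in- and out-degrees at most~$\alpha$, and has a \emph{root}~$o$ from which every vertex can be reached. Put
\[
K=2(1+\alpha+\dots+\alpha^\delta),\qquad L=K(\delta+2).
\]
Then $L\ge4$, and $\#N(X)\le K\,\#X\le L\,\#X$ for every finite set $X$ of vertices.

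Fix a breadth-first spanning tree rooted at~$o$, and let $[v]$ be its path from $o$ to~$v$. Thus $[v]$ is a geodesic, and if $p\in[v]$ then $[p]$ is an initial segment of~$[v]$. Let $\|v\|=d(o,v)+1$ be the number of vertices of~$[v]$.

If $P,P',P''$ are the vertex sets of the sides of a triangle, in any order, then \eqref{T} gives
\begin{equation}\label{sides}
\#P\le K(\#P'+\#P'')\le L(\#P'+\#P'').
\end{equation}
If $p\sim q$, then $[p]$ and $[q]$ form a triangle with a third side of at most $\delta+1$ vertices. Hence $\|p\|\le K(\|q\|+\delta+1)$, and so
\begin{equation}\label{near}
p\sim q\quad\Longrightarrow\quad\|p\|\le L\|q\|.
\end{equation}

\begin{lemma}\label{ore}
Let $W$ be a cancellative monoid with no free submonoid of rank~$2$, and let $a_1,\dots,a_k\in W$. Then $\bigcap_i a_iW\ne\emptyset$ and $\bigcap_i Wa_i\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $aW\cap bW=\emptyset$. Then $1\notin aW$, since otherwise $b\in aW$. Likewise $1\notin bW$. So the value of a word in $a,b$ determines whether the word is empty and, if it is not, its first letter. By left cancellation and induction, the value determines the word. Thus $a,b$ freely generate a free monoid, a contradiction.

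The first claim follows by induction on~$k$: if $c\in\bigcap_{i<k}a_iW$, then $cW$ is contained in this intersection and meets $a_kW$. The second claim is symmetric.
\end{proof}

An action of a monoid $S$ on the vertices of $D$ is \emph{free} if $sv\ne tv$ for every vertex $v$ and all distinct $s,t\in S$.

\begin{proposition}\label{key}
Let $S$ be an infinite cancellative monoid acting freely on the vertices of~$D$ by distance-preserving maps. If $S$ has no free submonoid of rank~$2$, then for every integer $R\ge1$ the set
\[
Y=\{y\in S:\|yo\|\le R\}
\]
has at most $L^{11}R$ elements.
\end{proposition}

The idea is to find a vertex $m$ such that all the translates $ym$, for $y\in Y$, lie close to at most $L+1$ paths of length $O(R)$.

\begin{proof}
Identify each $s\in S$ with the vertex~$so$. For $s\in S$ and a vertex~$v$, the geodesics $[s]$, $s[v]$ and $[sv]$ form a triangle $\Delta(s,v)$. Its sides have $\|s\|$, $\|v\|$ and $\|sv\|$ vertices.

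Put $r=L^4R$ and $n=L^7R$. Since $S$ is infinite, there is $g\in S$ with $\|g\|>L(n+Lr)$. Let $m$ be the vertex of $[g]$ with $\|m\|=r$. For a vertex~$v$, put $[v]_n=\{q\in[v]:\|q\|\le n\}$. Define
\[
U=\{z\in S: m\in N([z])\},\qquad
Y(v)=\{y\in Y: ym\in N(N([v]_n))\}.
\]
Then $g\in U$. As the action is free, $\#Y(v)\le L^2n$ for every~$v$. We shall cover $Y$ by at most $L+1$ of the sets~$Y(v)$.

\smallskip\noindent
\emph{Step 1. If $y\in Y$ and $z\in U$, then $y\in Y(yz)$.}

Choose $p\in[z]$ with $m\sim p$. Applying \eqref{T} to the vertex $yp$ of $\Delta(y,z)$, we find $q\in[y]\cup[yz]$ with
\[
ym\sim yp\sim q.
\]
If $q\in[y]$, then $\|ym\|\le L^2R$ by~\eqref{near}, and \eqref{sides} applied to $\Delta(y,m)$ gives
\[
r=\|m\|\le L(R+L^2R)<L^4R,
\]
a contradiction. So $q\in[yz]$. By~\eqref{near} again, $\|q\|\le L^2\|ym\|\le L^2(R+r)\le n$. Thus $q\in[yz]_n$, which proves Step~1.

\smallskip
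Now put
\[
F=\{p\in V(D): gp\sim m\},\qquad Y_0=Y\setminus\bigcup_{p\in F}Y(p).
\]
A distance-preserving map is injective, so $\#F\le L$.

\smallskip\noindent
\emph{Step 2. If $y\in Y_0$ and $z\in U$, then $gyz\in U$.}

Suppose not. Then \eqref{T}, applied to the vertex $m$ of $\Delta(g,yz)$, gives $p\in[yz]$ with $m\sim gp$. So $p\in F$, and $\|gp\|\le Lr$ by~\eqref{near}. Applying \eqref{sides} to $\Delta(g,p)$ gives $\|g\|\le L(\|p\|+Lr)$, so $\|p\|>n$ by the choice of~$g$. Since $[p]$ is an initial segment of $[yz]$, we get $[p]_n=[yz]_n$. Step~1 now gives $y\in Y(yz)=Y(p)$, contrary to $y\in Y_0$.

\smallskip\noindent
\emph{Step 3. There is a vertex $v$ with $Y_0\subseteq Y(v)$.}

Let $W$ be the submonoid of $S$ generated by $\{yg:y\in Y_0\}$. Since $g\in U$ and
\[
g\,(y_1g)\cdots(y_kg)=(gy_1)\cdots(gy_k)\,g,
\]
Step~2 shows that $gW\subseteq U$. The set $Y_0$ is finite, so Lemma~\ref{ore} gives an element $v\in W$ that lies in $ygW\subseteq yU$ for every $y\in Y_0$. By Step~1, $Y_0\subseteq Y(v)$.

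\smallskip
Therefore $Y\subseteq Y(v)\cup\bigcup_{p\in F}Y(p)$, and $\#Y\le(L+1)L^2n\le L^{11}R$.
\end{proof}

\section{Proof of Theorem~\ref{alt}}

Take $\alpha=\#A$ and $C=L^{11}$, and assume that $S$ has no free submonoid of rank~$2$.

\subsection*{If $M$ is cancellative}
Let $S$ act on the Cayley digraph by left multiplication. By right cancellation, the in-degrees are at most~$\alpha$ and the action is free. By left cancellation, the action preserves distances. Since $\|s\|=|s|+1$, Proposition~\ref{key} gives the theorem.

\subsection*{If $M$ is only right cancellative}
We apply the same proposition to a quotient of the Cayley digraph. For $p,q\in M$, write $p\equiv q$ if $xp=xq$ for some $x\in S$. Any left multiple in $S$ of such an $x$ also works. Any two elements of $S$ have a common left multiple in~$S$ by Lemma~\ref{ore}, so $\equiv$ is an equivalence relation. For $a\in A$ and $s\in S$ we have
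\begin{equation}\label{equiv}
pa\equiv qa\iff p\equiv q\iff sp\equiv sq.
\end{equation}
The first equivalence is right cancellation. In the second, ``$\Leftarrow$'' is immediate. For ``$\Rightarrow$'', if $xp=xq$, choose $x'\in S$ with $x's\in Sx$; then $x'sp=x'sq$.

Let $D$ have the classes $\bar p$ as vertices, with an edge $\bar p\to\overline{pa}$ labelled $a$ for each $a\in A$. It has root~$\bar1$, and its in- and out-degrees are at most~$\alpha$ by~\eqref{equiv}. Its distance $d_D(\bar p,\bar q)$ is the least length of a word $w$ with $pw\equiv q$. Writing $d$ for the distance in the Cayley digraph, we therefore have
\begin{equation}\label{descend}
d_D(\bar p,\bar q)\le d(xp,xq)\qquad\text{for all }x\in S.
\end{equation}
By~\eqref{equiv}, the rule $s\bar p=\overline{sp}$ defines a distance-preserving action of~$S$. It is free: if $xsp=xtp$ with $x,s,t\in S$, then $xs=xt$, and so $s=t$ because $S$ is cancellative.

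To check \eqref{T}, take a triangle in~$D$. Its sides are labelled by words $u,v,w$ read from $\bar p,\overline{pu},\bar p$ respectively, where $puv\equiv pw$. Choose $x\in S$ with $xpuv=xpw$, and read the same words from $xp,xpu,xp$ in the Cayley digraph. By~\eqref{descend} the three resulting paths are geodesics, so they form a triangle. Its vertices $xq$ correspond to the vertices $\bar q$ of the original triangle. By~\eqref{descend}, $xq\sim xq'$ implies $\bar q\sim\bar q'$. So \eqref{T} passes from the Cayley digraph to~$D$.

Since $\|\bar s\|\le|s|+1$, Proposition~\ref{key} gives the theorem.\qed

\section{Proof of Theorem~\ref{main}}

\subsection*{(a)}
Suppose that $M$ is infinite and all its elements have finite order. If $g^i=g^j$ with $i<j$, right cancellation gives $g^{j-i}=1$. So $M$ is a group, and in particular it is cancellative. It has no free submonoid of rank~$2$, so by Theorem~\ref{alt} it has at most $CR$ elements of length less than~$R$.

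Order~$A$. Call a word \emph{normal} if it is lexicographically first among the shortest words with the same value. Each element has exactly one normal word, and factors of normal words are normal. By K\H{o}nig's lemma there is an infinite word $a_1a_2\ldots$ all of whose finite factors are normal.

Consider its tails $a_ia_{i+1}\ldots$ for $1\le i\le C+1$. If they were distinct, then so would be their prefixes of length~$t$, for every large~$t$. Then $M$ would have at least $C+1$ elements of every large length, contradicting the bound~$CR$. So the $i$th and $j$th tails are equal for some $i<j$. This tail is then $www\ldots$, where $w=a_i\cdots a_{j-1}$. All powers of $w$ are normal, so they represent distinct elements. Thus $w$ represents an element of infinite order, a contradiction.

\subsection*{(b)}
Suppose that $g,h$ are the standard generators of a submonoid $S\cong\N\times\N$. Then $S$ is infinite and cancellative and has no free submonoid of rank~$2$. The $k^2$ elements $g^ih^j$ with $0\le i,j<k$ have length less than $k(|g|+|h|)$. Theorem~\ref{alt} gives $k^2\le Ck(|g|+|h|)$ for all~$k$, which is impossible.

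\subsection*{(c)}
A non-elementary monoid is infinite. Suppose that $M$ has no free submonoid of rank~$2$. By Theorem~\ref{alt}, its Cayley digraph has at most $CR$ vertices $x$ with $\|x\|\le R$.

Take $k$ pairwise inequivalent geodesic rays or anti-rays. List the vertices of any one of them as $x_0,x_1,\dots$, where $x_0$ is its first or last vertex. The subpath between $x_0$ and $x_j$ forms a triangle with $[x_0]$ and $[x_j]$, so \eqref{sides} gives
\[
\|x_j\|\le L(\|x_0\|+j+1).
\]
Hence, as $R\to\infty$, each of the $k$ paths has at least $R/L-O(1)$ vertices with $\|x\|\le R$. Any two of the paths share only finitely many vertices. So $kR/L-O(1)\le CR$, and $k\le LC$. Thus $M$ has finitely many boundary points, a contradiction.

Finally, if $g,h$ freely generate a free submonoid, then for every $k$ there are at least $2^k$ elements of length at most $k\max(|g|,|h|)$. So $M$ has exponential growth.\qed

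\section{Right cancellativity does not suffice in (c)}\label{example}

\begin{proposition}
The monoid $M=\langle a,b\mid ba=bb\rangle$ is right cancellative, $0$-hyperbolic and non-elementary. It has quadratic growth, and hence no free submonoid of rank~$2$.
\end{proposition}

\begin{proof}
The rewriting rule $ba\to bb$ reduces the number of letters~$a$, and its left side does not overlap itself. So each element has a unique normal form $a^ib^j$, which we write as $(i,j)$. Right multiplication by $b$ sends $(i,j)$ to $(i,j+1)$. Right multiplication by $a$ sends $(i,0)$ to $(i+1,0)$, and sends $(i,j)$ to $(i,j+1)$ if $j\ge1$. Both maps are injective, so $M$ is right cancellative.

Apart from parallel edges, the Cayley digraph is a tree directed away from~$1$: it is the ray $1,a,a^2,\dots$ with a further ray attached at each vertex. It has no directed cycles, and in every triangle one side is the concatenation of the other two. So it is $0$-hyperbolic. The geodesic rays $a^ib,a^ib^2,\dots$ for $i\ge0$ are pairwise inequivalent, since no directed path joins two of them. Finally, there are exactly $t+1$ elements of length~$t$.
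\end{proof}

So ``right cancellative'' should read ``cancellative'' in \cite[Theorems 4.4 and 5.2]{H}. The argument there treats left multiplications as self-embeddings, and their injectivity is exactly left cancellativity.

\begin{thebibliography}{99}

\bibitem{ABC} J.~M. Alonso, T.~Brady, D.~Cooper, V.~Ferlini, M.~Lustig, M.~Mihalik, M.~Shapiro and H.~Short, \emph{Notes on word hyperbolic groups}, in: Group Theory from a Geometrical Viewpoint, World Scientific, 1991, 3--63.

\bibitem{DS} T.~Delzant and M.~Steenbock, \emph{Product set growth in groups and hyperbolic geometry}, J. Topol. \textbf{13} (2020), 1183--1215.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{GK} R.~Gray and M.~Kambites, \emph{A strong geometric hyperbolicity property for directed graphs and monoids}, J. Algebra \textbf{420} (2014), 373--401; arXiv:1401.0752.

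\bibitem{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{H} M.~Hamann, \emph{Free submonoids of hyperbolic monoids}, arXiv:2403.07374 (2024).

\bibitem{HQ} M.~Hamann, \emph{Quasi-isometry invariance of hyperbolicity in semimetric spaces, digraphs and semigroups}, available from the author's web page, Universit\"at Hamburg.

\bibitem{HB} M.~Hamann, \emph{A boundary for hyperbolic digraphs and semigroups}, available from the author's web page, Universit\"at Hamburg.

\bibitem{MH} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{Y} W.-Y. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, arXiv:1612.03648.

\end{thebibliography}

\end{document}
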